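\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,array}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}
\newtheorem{Rem}[Lem]{Remark}
\newtheorem{Not}[Lem]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\kb}{\overline{k}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ser}[2]{#1\langle #2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\spec}{Spec}

\title{Tropical multiplicities and inseparability}
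\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pacini and Testa observed that some tropical counts agree with the number of solutions in a special characteristic. We prove a general form of this phenomenon. For every enumerative problem, the $p$-adic valuations of the tropical multiplicities are majorized by those of the multiplicities in characteristic~$p$, up to one coefficient of the branch divisor. If this coefficient is prime to~$p$, then equality holds exactly when the tropical multiplicities are the same in characteristics~$0$ and~$p$. For problems over a torus, we show that divisibility of periods forces inseparability. If the variety of solutions is linear, then we compute the inseparable degree tropically.
\end{abstract}

\maketitle

\section{Introduction}

Several complex solutions of an enumerative problem may have the same tropicalization, and several may have the same reduction modulo a prime. Pacini and Testa~\cite{PT} noticed that these two losses can be equal. They found $d(d-2)$ inflection points on a general plane curve of degree~$d$ in characteristic~$3$, and $2^g-1$ theta-hyperplanes on a general canonical curve in characteristic~$2$. These are the tropical counts of~\cite{BL} and~\cite{JL}. Their proofs are specific to the examples and involve no tropical geometry. They ask for a systematic notion of multiplicity, for consequences on the divisibility of complex counts, and whether the information at different primes can be combined. In this paper, we compare the two multiplicities for an arbitrary problem.

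The simplest case is the cubic $x_0x_1x_2+y_1x_0^3+y_2x_1^3+y_3x_2^3=0$. Its inflection points on the line $x_2=0$ satisfy $(x_0/x_1)^3=-y_2/y_1$, and similarly on the other two coordinate lines. The three cube roots of a monomial have the same valuation, and they also coincide modulo~$3$. In general, the solutions are power series in roots of monomials. Their coefficients usually have unbounded denominators, so that the series cannot be reduced modulo~$p$.

Let $\pi\colon X\to Y$ be a generically finite morphism of degree~$N$ over a number field, where~$Y$ has a smooth model at~$p$. Local coordinates on~$Y$ with generic real weights determine a monomial valuation. A \emph{tropical solution} is an extension of this valuation to~$X$, and its multiplicity~$m$ is its ramification index. The multiplicity~$q$ of a \emph{solution in characteristic~$p$} is an inseparable degree. Listing every multiplicity once for each complex solution that it accounts for, we get two lists $m_1,\ldots,m_N$ and $q_1,\ldots,q_N$. We order them by decreasing $p$-adic valuation~$v$. Let~$c$ be the leading coefficient of a primitive equation of the branch divisor of~$\pi$. Precise definitions are in Section~\ref{s:comp}. Our main result, Theorem~\ref{t:maj}, states that
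\begin{equation}\label{e:main}
v(m_1\cdots m_n)\ \leq\ v(c)+v(q_1\cdots q_n)\qquad\textrm{for } n=1,\ldots,N.
\end{equation}

Suppose that $v(c)=0$. This is automatic for finite \'etale covers of the moduli space of curves, in coordinates adapted to the boundary. A single tropical solution of multiplicity divisible by~$p^a$ then forces inseparability of degree at least~$p^a$. Theorem~\ref{t:eq} gives a necessary and sufficient condition for equality in~\eqref{e:main}. When it holds, a tropical solution of multiplicity $p^am'$, with $p\nmid m'$, corresponds to exactly~$m'$ solutions in characteristic~$p$, each of multiplicity~$p^a$. We deduce a divisibility criterion for complex counts (Corollary~\ref{c:unif}), a statement combining all primes (Corollary~\ref{c:primes}), and a criterion for the tropical count to equal the count in characteristic~$p$ (Corollary~\ref{c:count}).

If~$Y$ is a torus, then we can use all weights at once and make no assumption on the branch divisor (Section~\ref{s:sym}). Table~\ref{t:res} collects the results.

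\begin{table}[h]
\centering
\begin{tabular}{|>{\centering\arraybackslash}m{140pt}|>{\centering\arraybackslash}m{125pt}|c|}
\hline
Hypothesis & Conclusion & Theorem\\
\hline
none & inequality~\eqref{e:main} & \ref{t:maj}\\
\hline
$v(c)=0$, and the numbers~$m$ agree in characteristics~$0$ and~$p$ & $q$ is the $p$-part of~$m$ & \ref{t:eq}\\
\hline
$Y$ is a torus, and $p^a$ divides the periods of its volume form on~$X$ & $p^a$ divides every~$q$ & \ref{t:per}\\
\hline
$Y$ is a torus, and~$X$ is a linear variety in characteristic~$p$ & $q$ is the $p$-part of the gcd of all the numbers~$m$ & \ref{t:lin}\\
\hline
\end{tabular}
\vspace{5pt}
\caption{Comparison of the multiplicities}
\label{t:res}
\end{table}

Here is the idea behind~\eqref{e:main}. Although the series describing the solutions are not integral, their initial terms are. This yields a basis of the ring of integral functions on~$X$ that is adapted to the tropical valuation and can still be reduced modulo~$p$. We read the matrix of the trace form in this basis in two ways. Its initial terms detect the numbers~$m$, and its divisibility by~$p$ is bounded by the numbers~$q$.

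For a cover branched along the coordinate hyperplanes with all $q_i=1$, inequality~\eqref{e:main} says that the local monodromy is prime to~$p$. This is part of the relative Abhyankar lemma \cite[XIII, Proposition~5.5]{SGA1}. The reduction of wild Galois covers of curves is studied, under hypotheses on the Sylow subgroup, by Raynaud~\cite{Ray} and Obus~\cite{Ob}. The closest earlier work is on the different of a cover of $p$-adic curves \cite{Lu,Ram,CTT}. In particular, for \'etale covers of a punctured disc, the case $n=N$ of~\eqref{e:main} can be deduced from Ramero's theorem that the discriminant function is convex. Partial sums play a similar role for radii of $p$-adic differential modules~\cite{KX}. A parallel between inseparability and boundary monodromy also appears in the two approaches \cite{FKW,BF} to essential dimension. We do not know of earlier versions of~\eqref{e:main} with several parameters and an arbitrary branch divisor, or of the criterion for equality. The sources of the methods of Section~\ref{s:sym} are indicated there.

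The last section discusses covers of moduli spaces and the limits of our results.

\section{Tropical solutions and solutions in characteristic $p$}
\label{s:comp}

\subsection{The two multiplicities}

Fix a prime~$p$ and a valuation~$v$ on~$\Qb$ with $v(p)=1$. Let~$F$ be a number field and let $O\subset F$ be the valuation ring of~$v$, with uniformizer~$\varpi$ and residue field~$k$. We enlarge~$F$ whenever it is convenient. Let~$Y$ be a smooth $O$-scheme of relative dimension $r\geq1$, with geometrically irreducible fibers and function field~$K$.

An \emph{enumerative problem of degree~$N$} is a finite \'etale $K$-algebra~$L$ of dimension~$N$. In practice, $\spec L$ is the generic fiber of an incidence correspondence $\pi\colon X\to Y$.

\begin{Def}
A \emph{corner} of~$Y$ is a section $o\in Y(O)$, together with generators $y_1,\ldots,y_r$ of its ideal in the local ring~$A$ of~$Y$ at the closed point of~$o$. A \emph{weight} is a vector $w\in\R_{>0}^r$ whose entries are linearly independent over~$\Q$.
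\end{Def}

Fix a corner and a weight. We order~$\Q^r$ by the value of $\langle w,\cdot\rangle$. The ring~$A$ is regular and is contained in $O[[y_1,\ldots,y_r]]$. The formula
\[
v_w\Bigl(\sum a_uy^u\Bigr)=\min\{\langle w,u\rangle \mid a_u\neq0\}
\]
defines a valuation on each of the function fields $\Qb(Y)$ and $\kb(Y)$ of the geometric fibers of~$Y$.

\begin{Def}\label{d:trop}
Let~$E$ be a finite reduced algebra over $\Qb(Y)$ or $\kb(Y)$. A \emph{tropical solution} of~$E$ is an extension of~$v_w$ to one of the field factors of~$E$. Its \emph{multiplicity} is the index of the value group of~$v_w$ in its value group. The tropical solutions of~$L$ are those of $L\otimes_F\Qb$.
\end{Def}

\begin{Lem}\label{l:stab}
The multiplicities of the tropical solutions of a field factor of~$E$ add up to its degree, and each is divisible by its inseparable degree.
\end{Lem}

\begin{proof}
The valuation~$v_w$ is trivial on the constants, and its rational rank equals the transcendence degree. By \cite[Theorem~1.1]{Ku}, it has no defect in any finite extension. Its residue field is algebraically closed, so the first statement follows. Apply the first statement also to the maximal separable subextension. Each tropical solution of the subextension extends uniquely, with index at most the inseparable degree. Comparing the two sums forces equality.
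\end{proof}

Let~$R$ be the integral closure of~$A$ in~$L$, a finite $A$-module. By Epp's theorem \cite{Epp}, after enlarging~$F$, the element~$\varpi$ is a uniformizer at every prime of~$R$ above~$\varpi A$. We assume this from now on. Since~$k$ is perfect, the algebra
\[
\Lb=R\otimes_A\kb(Y)
\]
is reduced of dimension~$N$, and it does not change when~$F$ is enlarged further.

\begin{Def}
A \emph{solution in characteristic~$p$} is a point of $\spec\Lb$ over an algebraic closure of~$\kb(Y)$. Its \emph{multiplicity} is its length, that is, the inseparable degree of the corresponding factor of~$\Lb$.
\end{Def}

\begin{Rem}\label{r:len}
Any model of~$\pi$ that is finite and flat over $A_{(\varpi)}$ is given by an order in $R_{(\varpi)}$. Hence the lengths in its geometric generic fiber modulo~$p$, called $\pi$-lengths in~\cite{PT}, are sums of our multiplicities. If the special fiber of the model is generically reduced, then the order is maximal and the two notions agree.
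\end{Rem}

\begin{Not}
The list $m_1,\ldots,m_N$ contains~$m$ copies of~$m$ for each tropical solution of~$L$ of multiplicity~$m$. The list $q_1,\ldots,q_N$ contains~$q$ copies of~$q$ for each solution in characteristic~$p$ of multiplicity~$q$. Both lists are in order of decreasing valuation.

The module~$R$ is free in codimension one and~$A$ is factorial, so the discriminant divisor of~$R$ has an equation $\varpi^e\Delta$, with $\Delta\in A\setminus\varpi A$. Thus~$\Delta$ defines the closure of the branch divisor in characteristic~$0$, with its natural multiplicities. We denote by $c\in O$ the coefficient of the lowest monomial of~$\Delta$. The number~$v(c)$ does not depend on the choice of~$\Delta$.
\end{Not}

\subsection{Local computations}

Let $\Z^r\subset\Lambda\subset\Q^r$ be a lattice and let~$C$ be a domain. Denote by $\ser{C}{\Lambda}$ the ring of series $\sum_{u\in\Lambda}a_uy^u$, with $a_u\in C$, supported in a translate of a cone spanned by finitely many positive elements of~$\Q^r$. Such a series has finitely many terms below any bound. The \emph{order} of a non-zero series is its least exponent, and its \emph{leading coefficient} is the corresponding coefficient. The order defines a topology, in which $C[\Lambda]$ is dense. Set
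\[
\cO=\ser{O}{\Z^r}\qquad\textrm{and}\qquad\cK=\ser{F}{\Z^r}.
\]

\begin{Lem}\label{l:ser}
If~$C$ is a field, then so is $\ser{C}{\Lambda}$. The ring~$\cO$ is a normal domain, flat over~$A$.
\end{Lem}

\begin{proof}
By Perron's algorithm~\cite{Za}, any finite set of positive elements of~$\Lambda$ lies in the monoid generated by a basis of~$\Lambda$ consisting of positive elements. Writing $z_1,\ldots,z_r$ for the monomials of such a basis, we see that $\ser{C}{\Lambda}$ is the directed union of the rings $C[[z]][1/z_1\cdots z_r]$.

The monomials of a non-zero series in $C[[z]]$ generate a finitely generated monomial ideal. Choose a new basis whose monoid contains the old one and the ratios of the generators to the lowest monomial. The series becomes a monomial times a power series with non-zero constant term. This proves the first statement.

The ring~$\cO$ is a directed union of regular domains, hence it is normal. Suppose that $y_1,\ldots,y_r$ lie in the monoid generated by $z_1,\ldots,z_r$. The Noetherian ring $A_z=A\otimes_{O[y]}O[z]$ has $(z)$-adic completion $O[[z]]$, since $A/(y)^i=O[y]/(y)^i$ for all~$i$. Therefore $O[[z]][1/z_1\cdots z_r]$ is flat over $A_z[1/z_1\cdots z_r]=A[1/y_1\cdots y_r]$. Flatness passes to the union.
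\end{proof}

We extend~$v$ to~$\cO$ by taking the least valuation of a coefficient. Since $\cO/\varpi\cO=\ser{k}{\Z^r}$ is a field, this is a discrete valuation. It restricts to the $\varpi$-adic valuation on~$A$, because $A/\varpi A$ embeds in $k[[y]]$.

\begin{Lem}\label{l:kum}
After enlarging~$F$, there is an isomorphism
\[
\cL:=L\otimes_K\cK\ \cong\ \prod_j\ser{F}{\Lambda_j}.
\]
The factors correspond to the tropical solutions of~$L$, and the multiplicities are the indices $m^{(j)}=[\Lambda_j:\Z^r]$.
\end{Lem}

\begin{proof}
Write $L=K[t]/(f)$, with $f\in A[t]$ monic. By the previous proof, the discriminant of~$f$ is a monomial times a unit in some ring $F[[z]]$. The Abhyankar--Jung theorem~\cite{PR} then says that the roots of~$f$ lie in $\Qb[[z_1^{1/h},\ldots,z_r^{1/h}]]$ for some~$h$. The absolute Galois group of~$F$ permutes these finitely many roots. We may thus assume that their coefficients and the $h$-th roots of unity lie in~$F$. By Kummer theory, the fields between~$\cK$ and $\ser{F}{\frac1h\Z^r}$ have the form $\ser{F}{\Lambda}$, which gives the decomposition.

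As~$L$ is dense in~$\cL$, the factors induce distinct valuations on~$L$, with value groups $\langle w,\Lambda_j\rangle$. The same holds over every finite extension of~$F$. The indices add up to~$N$, so there are no further tropical solutions.
\end{proof}

Let $B=\prod_jO[\Lambda_j]$, with its grading $B=\bigoplus_{u\in\Q^r}B_u$. For non-zero $b\in\cL$, let $\ord b$ be the least order of a component of~$b$. The \emph{initial form} $\ini b\in B\otimes_OF$ is the part of~$b$ of degree $\ord b$.

By flatness, $M=R\otimes_A\cO$ is a subring of~$\cL$. Denote by $\gr_uM$ the $O$-module consisting of~$0$ and of the initial forms of the elements of~$M$ of order~$u$. The next lemma is the main step.

\begin{Lem}\label{l:basis}
For each $u\in\Q^r$, the module $\gr_uM$ is a submodule of~$B_u$ of full rank. Let~$u$ run over representatives of $\Q^r/\Z^r$, choose a basis of each $\gr_uM$ and lift these bases to~$M$. The resulting elements $b_1,\ldots,b_N$ are a basis of~$M$ over~$\cO$, and
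\begin{equation}\label{e:orth}
\ord\Bigl(\sum a_ib_i\Bigr)=\min_i\,(\ord a_i+\ord b_i)\qquad\textrm{for all }a_1,\ldots,a_N\in\cK.
\end{equation}
\end{Lem}

\begin{proof}
Let $b\in M$ have order~$u$. Since~$b$ is integral over the normal domain~$\cO$, its characteristic polynomial has coefficients in~$\cO$. The roots of this polynomial are the conjugates of the components of~$b$, and all of them have order at least~$u$. Let $\beta_1,\ldots,\beta_N$ be their coefficients at~$y^u$. The $i$-th elementary symmetric function of $\beta_1,\ldots,\beta_N$ is the coefficient of~$y^{iu}$ in the $i$-th elementary symmetric function of the roots, so it lies in~$O$. Hence every~$\beta_i$ lies in~$O$, and $\ini b\in B_u$.

The ring $M[1/p]$ contains a $K$-basis of~$L$ and is a module over $F[\Z^r]$. It is therefore dense in~$\cL$, and $\gr_uM$ has full rank. The ranks of the modules~$B_u$ at the representatives add up to $\sum m^{(j)}=N$. The elements $\ini b_i$ are linearly independent over $F[\Z^r]$, which proves~\eqref{e:orth}. In particular, $b_1,\ldots,b_N$ is a basis of~$\cL$ over~$\cK$.

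Write $b\in M$ as $\sum a_ib_i$ and expand the series $a_i\in\cK$, so that~$b$ is a sum of terms $\alpha y^{u'}b_i$ with $\alpha\in F$. Suppose that some~$\alpha$ is not in~$O$, and let~$u$ be the least order of such a term. The terms of order less than~$u$ are finite in number and belong to~$M$. Subtracting them, we obtain an element of~$M$ of order~$u$. Its initial form has a non-integral coordinate in the basis of $\gr_uM$ formed by monomial multiples of the elements $\ini b_i$. This is impossible, so every~$a_i$ lies in~$\cO$.
\end{proof}

Fix such a basis and set $u_i=\ord b_i$. Let~$T$ be the matrix over~$\cO$ with entries $\Tr(b_ib_l)$. The $(i,l)$-entry has order at least $u_i+u_l$. Let~$T_0$ be the matrix over~$O$ whose $(i,l)$-entry is the coefficient of $y^{u_i+u_l}$ in $\Tr(b_ib_l)$.

For an invertible $N\times N$ matrix~$S$ over a discretely valued field, let $d_n(S)$ be the least valuation of an $n\times n$ minor, with $d_0(S)=0$. The number
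\[
\sigma_n(S)=v(\det S)-d_{N-n}(S)=-d_n(S^{-1})
\]
is the sum of the~$n$ largest valuations of the elementary divisors of~$S$.

\begin{Lem}\label{l:trop}
We have $v(m_1\cdots m_n)\leq\sigma_n(T_0)$ for all~$n$. If equality holds for $n=N$, then $\gr_uM=B_u$ for all~$u$.
\end{Lem}

\begin{proof}
The trace of~$y^u$ from $\ser{F}{\Lambda_j}$ to~$\cK$ is $m^{(j)}y^u$ if $u\in\Z^r$, and is~$0$ otherwise. Thus~$T_0$ is the Gram matrix, for the trace form, of the images of the elements $\ini b_i$ in the product of group algebras $\prod_jO[\Lambda_j/\Z^r]$. The Gram matrix~$D$ of the basis of group elements has one non-zero entry in each row and column, and these entries are $m_1,\ldots,m_N$. By Lemma~\ref{l:basis}, we can write $T_0=P^{t}DP$, where~$P$ has entries in~$O$ and non-zero determinant. In particular,~$T_0$ is invertible over~$F$.

From $D^{-1}=PT_0^{-1}P^t$ and the Cauchy--Binet formula, we get $d_n(D^{-1})\geq d_n(T_0^{-1})$, which is the stated inequality. Equality for $n=N$ means that $\det P$ is a unit, that is, $\gr_uM=B_u$ for all~$u$.
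\end{proof}

\begin{Lem}\label{l:pass}
We have $\sigma_n(T_0)\leq v(c)+\sigma_n(T)$ for all~$n$.
\end{Lem}

\begin{proof}
The dual of $\bigwedge^NR$ is a reflexive module of rank one over the factorial ring~$A$, hence it is free. Let~$\phi$ be a generator. There is an element $\delta\in K$ such that
\[
\det\bigl(\Tr(x_ix_l)\bigr)=\delta\,\phi(x_1\wedge\cdots\wedge x_N)^2
\]
for all $x_1,\ldots,x_N$ in~$L$, and hence in~$\cL$. Localizing at the primes of height one, we see that~$\delta$ is $\varpi^e\Delta$ times a unit of~$A$. Duals of finitely presented modules commute with flat base change, so~$\phi$ generates the dual of $\bigwedge^NM$. Therefore $\phi(b_1\wedge\cdots\wedge b_N)$ is a unit of~$\cO$, and $\det T$ is $\varpi^e\Delta$ times a unit of~$\cO$.

The leading coefficient of a unit of~$\cO$ is a unit of~$O$. Since $\det T_0\neq0$, the leading coefficient of $\det T$ is $\det T_0$. We deduce that
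\[
v(\det T_0)=v(c)+v(\varpi^e)=v(c)+v(\det T).
\]
Finally, each minor of~$T_0$ is a coefficient of the corresponding minor of~$T$. Thus $d_{N-n}(T_0)\geq d_{N-n}(T)$, and the lemma follows by subtraction.
\end{proof}

\begin{Lem}\label{l:diff}
We have $\sigma_n(T)\leq v(q_1\cdots q_n)$ for all~$n$.
\end{Lem}

\begin{proof}
The discrete valuation rings $A_{(\varpi)}\subset\cO_{(\varpi)}$ have the same uniformizer. Hence~$T$ has the same elementary divisors as the trace form of $R_{(\varpi)}$. We compute them over the strict henselization~$V$ of $A_{(\varpi)}$.

The algebra $R\otimes_AV$ is a product of discrete valuation rings with uniformizer~$\varpi$, one for each solution in characteristic~$p$. The factor~$W$ belonging to a solution of multiplicity~$q$ has rank~$q$. Its dual for the trace form is a fractional ideal $\varpi^{-f}W$, so it contributes~$q$ elementary divisors equal to~$\varpi^f$. Since $\Tr(\varpi^{-f})=q\varpi^{-f}$ lies in~$V$, we have $v(\varpi^f)\leq v(q)$.
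\end{proof}

\subsection{The comparison}

\begin{Thm}\label{t:maj}
For every enumerative problem of degree~$N$, every corner and every weight, we have
\[
v(m_1\cdots m_n)\leq v(c)+v(q_1\cdots q_n)\qquad\textrm{for }n=1,\ldots,N.
\]
\end{Thm}

\begin{proof}
Combine Lemmas~\ref{l:trop}, \ref{l:pass} and~\ref{l:diff}.
\end{proof}

\begin{Thm}\label{t:eq}
Suppose that $v(c)=0$. The following conditions are equivalent.
\begin{enumerate}
\item\label{i:num} The equality $v(m_1\cdots m_N)=v(q_1\cdots q_N)$ holds.
\item\label{i:same} The algebras~$L$ and~$\Lb$ have the same list of tropical multiplicities.
\item\label{i:map} There is a map from the solutions in characteristic~$p$ to the tropical solutions of~$L$ with the following property. The fiber over a tropical solution of multiplicity $p^am'$, with $p\nmid m'$, consists of~$m'$ solutions, each of multiplicity~$p^a$.
\end{enumerate}
\end{Thm}

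\begin{proof}
Clearly, \eqref{i:map} implies~\eqref{i:num}. If~\eqref{i:same} holds, then Lemma~\ref{l:stab} applied to~$\Lb$ gives $v(q_1\cdots q_N)\leq v(m_1\cdots m_N)$. Theorem~\ref{t:maj} gives the opposite inequality, so~\eqref{i:num} holds.

Assume~\eqref{i:num}. The inequalities of the last three lemmas are then equalities for $n=N$, and so $\gr_uM=B_u$ for all~$u$. Let~$\varepsilon_j$ be the idempotent of the $j$-th factor of~$\cL$ and choose $b\in M$ with $\ini b=\varepsilon_j$. The iterates of~$b$ under $x\mapsto3x^2-2x^3$ belong to~$M$ and converge to~$\varepsilon_j$. Since~$\cO$ is closed in~$\cK$, equation~\eqref{e:orth} shows that~$M$ is closed in~$\cL$. Thus $\varepsilon_j\in M$, and~$M$ is the product of the rings $M_j=\varepsilon_jM$.

By Lemma~\ref{l:basis}, the $\cO$-module~$M_j$ has a basis $(b_\lambda)$ with $\ini b_\lambda=y^\lambda$, where~$\lambda$ runs over representatives of $\Lambda_j/\Z^r$. In the expansion of $b_\lambda b_\mu$ in this basis, the term of order $\lambda+\mu$ has coefficient~$1$ and all other terms have larger order. This property survives reduction modulo~$\varpi$. Therefore, on the algebra
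\[
\overline{M}_j=M_j\otimes_{\cO}\ser{\kb}{\Z^r},
\]
the function $\sum a_\lambda b_\lambda\mapsto\min(\ord a_\lambda+\lambda)$ is a valuation with value group~$\Lambda_j$. Here we use that the minimum is attained at a unique~$\lambda$. In particular, $\overline{M}_j$ is a domain, and hence a field of degree~$m^{(j)}$ over $\ser{\kb}{\Z^r}$.

We have $\Lb\otimes_{\kb(Y)}\ser{\kb}{\Z^r}=\prod_j\overline{M}_j$. As~$\Lb$ is dense in this product, the factors give distinct tropical solutions of~$\Lb$, of multiplicities~$m^{(j)}$. These add up to~$N$, which proves~\eqref{i:same}.

Geometric points and their lengths are unchanged by extension of the base field. We send a solution in characteristic~$p$ to the index~$j$ of the factor on which it lies. If~$q^{(j)}$ is the inseparable degree of~$\overline{M}_j$, then the fiber over~$j$ consists of $m^{(j)}/q^{(j)}$ solutions of multiplicity~$q^{(j)}$. Each~$q^{(j)}$ is a power of~$p$ dividing~$m^{(j)}$, so~\eqref{i:num} forces it to be the $p$-part of~$m^{(j)}$. This proves~\eqref{i:map}.
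\end{proof}

\begin{Cor}\label{c:unif}
Suppose that $v(c)=0$ and that all solutions in characteristic~$p$ have the same multiplicity~$q$, as happens if~$\Lb$ is a field. The $p$-part of every tropical multiplicity divides~$q$, and hence it divides the complex count~$N$. If all tropical multiplicities are powers of~$p$, then there are at most as many solutions in characteristic~$p$ as there are tropical solutions.
\end{Cor}

\begin{proof}
Apply Theorem~\ref{t:maj} with $n=1$, and note that there are $N/q$ solutions in characteristic~$p$.
\end{proof}

If~$Y$ is a torus with coordinates $y_1,\ldots,y_r$, then we allow as a weight any $w\in\R^r$ with rationally independent entries. A monomial change of coordinates makes~$w$ positive, and we use the origin of affine space as the corner.

\begin{Cor}\label{c:primes}
Let~$L$ be a finite extension of $\Q(y_1,\ldots,y_r)$. Let $\Delta\in\Z[y_1^{\pm1},\ldots,y_r^{\pm1}]$ be a primitive equation of its discriminant divisor on the torus over~$\Q$. Let~$c$ be the coefficient of~$\Delta$ at the vertex of the Newton polytope on which~$w$ is minimal. Then
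\[
\prod_{\textrm{tropical solutions}}m^m\qquad\textrm{divides}\qquad c\,\prod_p\ \prod_{\textrm{solutions in characteristic }p}q^q.
\]
Suppose that $c=\pm1$ and that the tropical multiplicities at~$w$ are the same in all characteristics. Then every tropical multiplicity is the product $\prod_pq_p$, where~$q_p$ is the multiplicity of the corresponding solutions in characteristic~$p$.
\end{Cor}

\begin{proof}
Apply Theorems~\ref{t:maj} and~\ref{t:eq} at each prime.
\end{proof}

In particular, if a problem is separable in every characteristic, then $\prod m^m$ divides~$c$. Compare this with the formula $\pm\prod\mathrm{Vol}(\sigma)^{\mathrm{Vol}(\sigma)}$ for the vertex coefficients of the principal $A$-determinant \cite[Chapter~10, Theorem~1.4]{GKZ}.

\subsection{Tropical classes}

In practice, one records only the valuations of finitely many coordinates of a solution, and one counts the connected components of a polyhedral set. We now relate this count to the previous ones. The argument is a conservation of number, in the spirit of~\cite{OR}.

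Let $\varphi=(\varphi_1,\ldots,\varphi_s)$ be a tuple of units of $R_{(\varpi)}$. For $t\geq0$, extend the valuation $\sum a_uy^u\mapsto\min_{a_u\neq0}(t\,v(a_u)+\langle w,u\rangle)$ from~$K$ to an algebraic closure. Let~$S_t$ be the multiset in~$\R^s$ of the valuations of the~$N$ conjugates of~$\varphi$. A tropical solution of multiplicity~$m$ contributes~$m$ equal points to~$S_0$.

Let $\Sigma\subset\R^s$ be a closed set with finitely many connected components that contains every~$S_t$. A tropical prevariety qualifies if its equations have the same tropicalization for all~$t$. We call the components of~$\Sigma$ \emph{classes}.

\begin{Prop}\label{p:class}
The solutions in characteristic~$p$ can be distributed among the classes so that, in each class, their multiplicities add up to the number of points of~$S_0$.
\end{Prop}

\begin{proof}
Define~$S_\infty$ in the same way, using~$\Lb$ and~$v_w$. A solution of multiplicity~$q$ contributes~$q$ equal points to~$S_\infty$. For $\ell\in\Z^s$, the multiset $\langle\ell,S_t\rangle$ is determined by the Newton polygon of the characteristic polynomial of $\varphi^\ell$. This polynomial has coefficients in $A_{(\varpi)}$, its constant term is a unit, and it reduces to the characteristic polynomial of~$\varphi^\ell$ on~$\Lb$.

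The valuation of each coefficient is continuous in~$t$. As $t\to\infty$, it tends to the value of~$v_w$ on the reduction, possibly infinite. Thus $\langle\ell,S_t\rangle$ is continuous on $[0,\infty]$ for every~$\ell$. The multisets~$S_t$ are therefore bounded, and they are determined by these projections, so they also vary continuously. The number of their points in a class is constant.
\end{proof}

\begin{Cor}\label{c:count}
Suppose that $v(c)=0$, that the tropical multiplicities are powers of~$p$, and that distinct tropical solutions lie in distinct classes. Then there is a bijection, preserving multiplicities, between the tropical solutions and the solutions in characteristic~$p$.
\end{Cor}

\begin{proof}
By Proposition~\ref{p:class}, the solutions in characteristic~$p$ are partitioned into groups whose multiplicities add up to the numbers~$m^{(j)}$. Since~$m^{(j)}$ is a power of~$p$, each multiplicity in its group divides it. Hence $v(q_1\cdots q_N)\leq v(m_1\cdots m_N)$. Theorem~\ref{t:maj} gives equality, and Theorem~\ref{t:eq} applies.
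\end{proof}

\begin{Exa}\label{ex:quad}
Let $p=2$ and $r=1$. The equation $x^2+yx+y=0$ has one tropical solution of multiplicity~$2$ and is separable modulo~$2$. Here $\Delta=y^2-4y$ and $c=-4$, so the term~$v(c)$ is needed, and~\eqref{e:main} is an equality for $n=2$. The equation $x^2=1+y$ has $c=1$, two tropical solutions, and a single solution modulo~$2$. Thus the conditions of Theorem~\ref{t:eq} can fail.
\end{Exa}

\begin{Exa}\label{ex:theta}
Let $p=2$ and let~$L$ be the problem of odd theta-characteristics in genus $g\geq3$. Let~$Y$ be an \'etale chart of $\overline{\mathcal{M}}_g$ at a curve with $3g-3$ nodes and dual graph~$G$. The parameters smoothing the nodes define a corner. The branch divisor is contained in the boundary, so $v(c)=0$, and the tropical solutions are the orbits of the Dehn twists about the vanishing cycles~$\gamma_e$.

View a theta-characteristic as a quadratic form~$\theta$ on the homology modulo~$2$ of a nearby smooth curve. The twist about~$\gamma_e$ fixes~$\theta$ if $\theta(\gamma_e)=1$, and adds the linear form $\langle\gamma_e,\cdot\rangle$ otherwise. The classes~$\gamma_e$ span a Lagrangian subspace $H^1(G,\mathbb{F}_2)$, on which~$\theta$ is linear. The edges with $\theta(\gamma_e)=1$ therefore form a union of~$s$ disjoint circuits, and the remaining~$\gamma_e$ span a space of dimension $g-s$. The orbit of~$\theta$ has size $2^{g-s}$. The empty union carries only even forms, and every other union carries $2^{g-1}$ odd forms.

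Taking $s=1$, Theorem~\ref{t:maj} produces a solution of multiplicity at least $2^{g-1}$, with no computation in characteristic~$2$. This is sharp: by \cite[Theorem~3.12]{PT} and Remark~\ref{r:len}, no multiplicity exceeds $2^{g-1}$. If~$G$ is~$K_4$ or~$K_{3,3}$, then $s=1$ for all odd forms, and the conditions of Theorem~\ref{t:eq} hold. For~$K_4$, its proof matches the~$7$ tropical bitangents with the~$7$ bitangents in characteristic~$2$.
\end{Exa}

\section{Symbols and periods}
\label{s:sym}

In this section,~$Y$ is a torus with coordinates $y_1,\ldots,y_r$. Definition~\ref{d:trop} and Lemma~\ref{l:stab} apply to finite extensions of $\kappa(y_1,\ldots,y_r)$, for any algebraically closed field~$\kappa$.

\subsection{Reminders on Milnor $K$-theory}

We denote by $K_a(E)$ the Milnor $K$-groups of a field~$E$, and we abbreviate the symbol $\{y_1,\ldots,y_r\}$ to~$\{y\}$. We use the following facts.
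\begin{itemize}
\item For a finite extension, restriction followed by the norm is multiplication by the degree. A discrete valuation with a chosen uniformizer defines a specialization homomorphism to the $K$-groups of the residue field, taking a symbol of units to the symbol of their reductions. See~\cite[Section~1]{Ro}.
\item In characteristic~$p$, the map $d\log\colon K_a(E)/p\to\Omega^a_E$ is injective \cite[Theorem~2.1]{BK}, and $K_a(E)$ has no $p$-torsion~\cite{Iz}.
\item In characteristic~$0$, the Galois symbol $K_a(E)/n\to H^a(E,\mu_n^{\otimes a})$ is an isomorphism~\cite{Vo}.
\end{itemize}
The next statement follows quickly from the first two facts and may be known to experts.

\begin{Prop}\label{p:sym}
Let~$\kappa$ have characteristic~$p$ and let~$E$ be a finite extension of $\kappa(y_1,\ldots,y_r)$ of inseparable degree~$q$. The largest power of~$p$ dividing~$\{y\}$ in $K_r(E)$ is~$q$.
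\end{Prop}

\begin{proof}
Let~$E_s$ be the maximal separable subextension. The extension $E/E_s$ is a tower of extensions $E'\subset E''=E'(x^{1/p})$ of degree~$p$. The space $\Omega^1_{E'}$ has dimension~$r$, and its non-zero element~$dx$ vanishes in $\Omega^1_{E''}$. Hence $\Omega^r_{E'}\to\Omega^r_{E''}$ is zero, and every element of $K_r(E')$ becomes divisible by~$p$ in $K_r(E'')$. Going up the tower, we see that~$q$ divides~$\{y\}$.

Suppose that $\{y\}=pq\alpha$ in $K_r(E)$. Taking norms gives $q\{y\}=pq\,\mathrm{N}(\alpha)$ in $K_r(E_s)$. There is no $p$-torsion, so $\{y\}=p\,\mathrm{N}(\alpha)$. This is impossible, because $dy_1\wedge\cdots\wedge dy_r$ is non-zero in $\Omega^r_{E_s}$.
\end{proof}

\subsection{Periods}

Let~$L$ be a finite field extension of $\Qb(y_1,\ldots,y_r)$. It comes from an enumerative problem over a number field, so its solutions in characteristic~$p$ are defined. The idea of specializing classes modulo~$p$ to differential forms goes back to~\cite{BK} and~\cite{BE}.

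\begin{Lem}\label{l:spec}
If $p^a$ divides~$\{y\}$ in $K_r(L)$, then it divides the multiplicity of every solution in characteristic~$p$.
\end{Lem}

\begin{proof}
The divisibility already holds over a sufficiently large number field. Specializing at the primes of~$R$ above~$\varpi A$, we find that~$p^a$ divides~$\{y\}$ in every factor of~$\Lb$. Apply Proposition~\ref{p:sym}.
\end{proof}

\begin{Thm}\label{t:per}
Let~$U$ be a smooth variety over $\Qb\subset\CC$ with function field~$L$, on which $y_1,\ldots,y_r$ are units. Suppose that~$p^a$ divides the integer
\[
\frac{1}{(2\pi i)^r}\int_\gamma\frac{dy_1}{y_1}\wedge\cdots\wedge\frac{dy_r}{y_r}
\]
for every $\gamma\in H_r(U(\CC),\Z)$. Then~$p^a$ divides the multiplicity of every solution in characteristic~$p$.
\end{Thm}

\begin{proof}
A unit on~$U$ has a winding class in $H^1(U(\CC),\Z)$, which reduces to its Kummer class modulo every integer. Let $\eta\in H^r(U(\CC),\Z)$ be the product of the winding classes of $y_1,\ldots,y_r$. By the hypothesis and the universal coefficient theorem, $\eta=p^a\eta'+\tau$, where~$\tau$ is torsion.

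We remove~$\tau$ as in \cite[Th\'eor\`eme~3.1]{CV}. It is the Bockstein of a class~$\xi$ in $H^{r-1}(U(\CC),\Z/n)$ for some~$n$, and this group is the \'etale cohomology of~$U$. By the surjectivity of the Galois symbol, after shrinking~$U$, the class~$\xi$ is a sum of products of Kummer classes of units. It then lifts to an integral class, so~$\tau$ vanishes.

Thus~$\eta$ vanishes modulo~$p^a$ on a dense open subset, that is, the Galois symbol of~$\{y\}$ modulo~$p^a$ is zero. By injectivity,~$p^a$ divides~$\{y\}$, and Lemma~\ref{l:spec} applies.
\end{proof}

\subsection{Linear varieties}

We use a slight restriction of a notion of Jannsen and Totaro, see~\cite{To}.

\begin{Def}
The class of \emph{linear varieties} is the smallest class of reduced schemes of finite type over~$\kappa$ that contains the empty scheme and the affine spaces, and satisfies the following rules for a closed subset $Z\subset V$.
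\begin{itemize}
\item If~$Z$ and $V\setminus Z$ are linear, then~$V$ is linear.
\item If~$Z$ and~$V$ are linear and $\dim Z<\dim V$, then $V\setminus Z$ is linear.
\end{itemize}
\end{Def}

\begin{Exa}
By induction on the dimension, complements of hyperplane arrangements are linear. The space of inflection flags $(C,x,\ell)$ of plane curves of degree $d\geq3$ also has a dense open linear subset on which all coefficients of~$C$ are non-zero. Indeed, rescale the coordinates so that $x=[1,1,1]$. What remains is the product of a torus with a family of arrangement complements over the pencil of lines through~$x$. Over a small open subset of the pencil, all intersections of the hyperplanes are trivial bundles, and the same induction applies.
\end{Exa}

Fix an integer $n\geq1$. For a scheme~$V$ of finite type over~$\kappa$, let $C_a(V)$ be the direct sum of the groups $K_a(\kappa(x))/n$ over the points $x\in V$ of dimension~$a$. These groups form Kato's complex. Its differential~$\partial$ takes residues on the normalization of the closure of~$x$ and then applies norms \cite[Section~3]{Ro}.

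Let~$E$ be a function field of dimension~$a$ over~$\kappa$. A \emph{flag} of~$E$ consists of a divisorial valuation of~$E$, a divisorial valuation of its residue field, and so on, for~$a$ steps. The iterated residue along a flag is a homomorphism $K_a(E)\to\Z$. We say that an element of $K_a(E)/n$ is \emph{negligible} if all its iterated residues vanish in~$\Z/n$. Residues of negligible elements are negligible. So are their norms under finite extensions. This follows by induction on~$a$ from the formula $\partial_\nu\circ\mathrm{N}=\sum_{\nu'\mid\nu}\mathrm{N}\circ\partial_{\nu'}$ of \cite[Section~1]{Ro}.

\begin{Lem}\label{l:lin}
Let~$V$ be a linear variety of dimension at most~$a$. If $\alpha\in C_a(V)$ has negligible components and $\partial\alpha=0$, then $\alpha=0$.
\end{Lem}

\begin{proof}
The case $a=0$ holds by definition. We treat all $a\geq1$ together, by induction on the construction of~$V$. For an affine space of dimension less than~$a$, the group $C_a(V)$ is zero. For $V=\mathbb{A}^a$, the kernel of~$\partial$ is $K_a(\kappa)/n$, by homotopy invariance \cite[Proposition~8.6]{Ro}. This group vanishes, as~$\kappa$ is algebraically closed.

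Suppose that the lemma holds for~$Z$ and $V\setminus Z$. The restriction of~$\alpha$ to $V\setminus Z$ vanishes. Hence~$\alpha$ is a cycle on~$Z$, and it is zero.

Suppose that the lemma holds for~$Z$ and~$V$, with $\dim Z<\dim V$, and let~$\alpha$ be a cycle on $V\setminus Z$ as in the statement. Then $\dim V\leq a$ and $\dim Z\leq a-1$. View~$\alpha$ as a chain on~$V$. Its boundary is a cycle in $C_{a-1}(Z)$ with negligible components, so it vanishes. Thus~$\alpha$ is a cycle on~$V$, and it is zero.
\end{proof}

\begin{Lem}\label{l:flag}
Let~$E$ be a finite extension of $\kappa(y_1,\ldots,y_r)$. Every iterated residue of $\{y\}\in K_r(E)$ is a multiple of the multiplicity of a tropical solution of~$E$, for some weight.
\end{Lem}

\begin{proof}
A flag defines a valuation~$\nu$ with value group~$\Z^r$ and residue field~$\kappa$. The iterated residue of~$\{y\}$ is $\pm\det(\nu(y_1),\ldots,\nu(y_r))$, and we may assume that it is non-zero. We apply the local uniformization theorem \cite[Theorem~1.1]{KK}. It provides a smooth closed point on a model of~$E$, at which~$\nu$ is centered, with regular parameters $t_1,\ldots,t_r$ such that each~$y_i$ is a unit times a Laurent monomial in $t_1,\ldots,t_r$. If~$H$ is the matrix of exponents, then the residue is a multiple of $\det H$. In particular, $\det H\neq0$.

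Give $t_1,\ldots,t_r$ positive, rationally independent weights. The resulting monomial valuation of~$E$ takes rationally independent values $w_1,\ldots,w_r$ on $y_1,\ldots,y_r$. It is therefore a tropical solution for the weight~$w$, and its multiplicity is $|\det H|$.
\end{proof}

\begin{Thm}\label{t:lin}
Let~$U$ be an irreducible linear variety of dimension~$r$ over~$\kappa$, and let $\pi\colon U\to\mathbb{G}_m^r$ be a dominant morphism. Let~$\mu$ be the greatest common divisor of the multiplicities of the tropical solutions of $\kappa(U)$, over all weights.
\begin{enumerate}
\item If~$\kappa$ has characteristic~$p$, then the inseparable degree of~$\pi$ is the $p$-part of~$\mu$.
\item If $\kappa=\Qb$, then, for every prime~$p$, the $p$-part of~$\mu$ divides the multiplicity of every solution in characteristic~$p$.
\end{enumerate}
\end{Thm}

\begin{proof}
Take $n=\mu$. The symbol~$\{y\}$ is a cycle in $C_r(U)$, because its entries are units on~$U$. It is negligible by Lemma~\ref{l:flag}. By Lemma~\ref{l:lin}, it is divisible by~$\mu$ in $K_r(\kappa(U))$. The second statement now follows from Lemma~\ref{l:spec}. In characteristic~$p$, Proposition~\ref{p:sym} shows that the $p$-part of~$\mu$ divides the inseparable degree. Conversely, the inseparable degree divides~$\mu$ by Lemma~\ref{l:stab}.
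\end{proof}

\begin{Exa}
The first statement fails without linearity. Let~$x$ be a point of order~$p$ on an ordinary elliptic curve in characteristic~$p$, and let~$y$ be a function with divisor $p(x)-p(0)$. Both tropical multiplicities equal~$p$. Since $(x)-(0)$ is not principal,~$y$ is not a $p$-th power, and the morphism that it defines is separable.
\end{Exa}

\section{Final remarks}

\subsection{Covers of moduli spaces}
The boundary of $\overline{\mathcal{M}}_{g,n}$ has normal crossings over~$\Z$. Thus $v(c)=0$ for every finite \'etale cover of $\mathcal{M}_{g,n}$ over~$\Qb$, at every prime and at the corner defined by any pants decomposition. This includes Hurwitz spaces and non-abelian level structures. For a Galois cover, Theorem~\ref{t:maj} says that the inseparable degree modulo~$p$ is at least the $p$-part of the order of the group generated by the images of the Dehn twists of the decomposition. No modular description of the reduction is needed.

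\subsection{Kummer models}
Suppose that~$\Delta$ is a monomial and that the conditions of Theorem~\ref{t:eq} hold. If all $q_i=1$, then Abhyankar's lemma describes the cover near the corner as a Kummer cover. Our proof gives the corresponding statement only for the graded ring $\bigoplus_u\gr_uM$. We do not know whether it always holds for~$R$ itself, after strict henselization at the corner.

\subsection{Computing the leading coefficient}
Example~\ref{ex:quad} shows that the agreement observed in~\cite{PT} cannot hold for all problems. When the branch divisor has components outside the boundary, applying Theorem~\ref{t:eq} requires knowing~$v(c)$. We have not computed it for Steiner's problem or for the logarithmic Gromov--Witten invariants considered in \cite[Section~4]{PT}.

\begin{thebibliography}{SGA1}

\bibitem[BE]{BE} S.~Bloch and H.~Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996).

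\bibitem[BK]{BK} S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem[BF]{BF} P.~Brosnan and N.~Fakhruddin, \emph{Fixed points, local monodromy, and incompressibility of congruence covers}, J. Algebraic Geom. 33 (2024).

\bibitem[BL]{BL} E.~Brugall\'e and L.~L\'opez de Medrano, \emph{Inflection points of real and tropical plane curves}, J. Singul. 4 (2012).

\bibitem[CTT]{CTT} A.~Cohen, M.~Temkin and D.~Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016).

\bibitem[CV]{CV} J.-L.~Colliot-Th\'el\`ene and C.~Voisin, \emph{Cohomologie non ramifi\'ee et conjecture de Hodge enti\`ere}, Duke Math. J. 161 (2012).

\bibitem[Epp]{Epp} H.~Epp, \emph{Eliminating wild ramification}, Invent. Math. 19 (1973). See also the Stacks Project, Tag 09F9.

\bibitem[FKW]{FKW} B.~Farb, M.~Kisin and J.~Wolfson, \emph{The essential dimension of congruence covers}, Compos. Math. 157 (2021).

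\bibitem[GKZ]{GKZ} I.~Gelfand, M.~Kapranov and A.~Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[Iz]{Iz} O.~Izhboldin, \emph{On $p$-torsion in $K^M_*$ for fields of characteristic $p$}, Adv. Soviet Math. 4 (1991).

\bibitem[JL]{JL} D.~Jensen and Y.~Len, \emph{Tropicalization of theta characteristics, double covers, and Prym varieties}, Selecta Math. 24 (2018).

\bibitem[KX]{KX} K.~Kedlaya and L.~Xiao, \emph{Differential modules on $p$-adic polyannuli}, J. Inst. Math. Jussieu 9 (2010).

\bibitem[KK]{KK} H.~Knaf and F.-V.~Kuhlmann, \emph{Abhyankar places admit local uniformization in any characteristic}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).

\bibitem[Ku]{Ku} F.-V.~Kuhlmann, \emph{Elimination of ramification I: the generalized stability theorem}, Trans. Amer. Math. Soc. 362 (2010).

\bibitem[Lu]{Lu} W.~L\"utkebohmert, \emph{Riemann's existence problem for a $p$-adic field}, Invent. Math. 111 (1993).

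\bibitem[Ob]{Ob} A.~Obus, \emph{Vanishing cycles and wild monodromy}, Int. Math. Res. Not. (2012).

\bibitem[OR]{OR} B.~Osserman and J.~Rabinoff, \emph{Lifting nonproper tropical intersections}, Contemp. Math. 605 (2013).

\bibitem[PT]{PT} M.~Pacini and D.~Testa, \emph{Complex and tropical counts via positive characteristic}, arXiv preprint, April 2020.

\bibitem[PR]{PR} A.~Parusi\'nski and G.~Rond, \emph{The Abhyankar--Jung theorem}, J. Algebra 365 (2012).

\bibitem[Ram]{Ram} L.~Ramero, \emph{Local monodromy in non-archimedean analytic geometry}, Publ. Math. IH\'ES 102 (2005).

\bibitem[Ray]{Ray} M.~Raynaud, \emph{Sp\'ecialisation des rev\^etements en caract\'eristique $p>0$}, Ann. Sci. \'Ec. Norm. Sup\'er. 32 (1999).

\bibitem[Ro]{Ro} M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. 1 (1996).

\bibitem[SGA1]{SGA1} A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. 224, Springer, 1971.

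\bibitem[To]{To} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear varieties}, Forum Math. Sigma 2 (2014).

\bibitem[Vo]{Vo} V.~Voevodsky, \emph{On motivic cohomology with $\Z/l$-coefficients}, Ann. of Math. 174 (2011).

\bibitem[Za]{Za} O.~Zariski, \emph{Local uniformization on algebraic varieties}, Ann. of Math. 41 (1940).

\end{thebibliography}

\end{document}
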